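# A short proof of the higher-rank discrepancy bound for generic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Skenderi proved an almost sure error bound for the number of $\ell$-tuples, and of linearly independent $\ell$-tuples, of points of a random lattice in a growing Borel subset of $\mathbb R^n$, assuming $2\ell\le n-1$. We give a short proof. Its only input about random lattices is the classical mean value formula for independent vectors, which we prove in an appendix. The same argument covers every $\ell\le n-1$, and a brief truncation gives the last possible case, $\ell=n$.

## 1. Introduction

Fix $n\ge3$. Let $\Lambda=\mathbb Z^ng$ be a random lattice of covolume one, distributed according to the invariant probability measure on $\mathrm{SL}_n(\mathbb Z)\backslash \mathrm{SL}_n(\mathbb R)$. Write $\mathbb E$ for expectation and $m$ for Lebesgue measure. For a Borel set $E\subset\mathbb R^n$, let

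- $N(E)$ be the number of nonzero points of $\Lambda\cap E$;
- $I_k(E)$ be the number of linearly independent ordered $k$-tuples of points of $\Lambda\cap E$.

The transforms ${}^\ell\widehat{\mathbf 1_{E^\ell}}$ and ${}^\ell\widetilde{\mathbf 1_{E^\ell}}$ of [KS] are $N(E)^\ell$ and $I_\ell(E)$, respectively.

**Theorem.** *Let $n\ge 3$ and $1\le\ell\le n$. Let $\psi:(0,\infty)\to(0,\infty)$ be nondecreasing with $\int_1^\infty dt/\psi(t)<\infty$, and put*
$$\varepsilon(M)=(\log M)\,M^{-1/2}\,\psi(\log M)^{1/2}.$$
*Let $(E_M)_{M\ge0}$ be an increasing family of Borel subsets of $\mathbb R^n$ with $m(E_M)=M$. Then, for almost every $\Lambda$ and all real $M\ge2$,*
$$\left|\frac{N(E_M)^\ell}{M^\ell}-1\right|\ll\varepsilon(M)
\qquad\text{and}\qquad
\left|\frac{I_\ell(E_M)}{M^\ell}-1\right|\ll\varepsilon(M). \tag{1}$$
*Moreover,*
$$0\le N(E_M)^\ell-I_\ell(E_M)\ll M^{\ell-1}(\log M)^3. \tag{2}$$

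Constants in almost sure bounds may depend on $\Lambda$ and on the fixed data $n,\psi,(E_M)$. Constants in bounds for expectations and probabilities depend only on $n$.

The threshold $2$ can be replaced by any $M_0\in(1,2)$, since on $[M_0,2]$ the counts are bounded and $\varepsilon$ is bounded below. The range "$M\ge1$" printed in [KS] has to be read in this way. Indeed, $\varepsilon(M)\to0$ as $M\downarrow1$, whereas for centred balls both counts are even integers.

### Previous results

The case $\ell=1$ is Schmidt's theorem [S60]. Kim and Skenderi [KS, Theorem 1.4] proved (1) for $2\ell\le n-1$, improving a weaker estimate of Skenderi [Sk]. Theirs is the best result, and the only proof of it, that I know. For $\ell=n$, Aliev and Gruber [AG] proved a qualitative statement: a Borel set of infinite volume almost surely contains infinitely many disjoint independent $n$-tuples of primitive lattice points. The logarithm laws in [KS] are separate results and are not considered here.

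The proof in [KS] estimates the variance of the $\ell$-tuple count. Besides formula (3) below, it uses:

1. Rogers's full formula for moments of order $2\ell$, with a term for every pattern of linear dependence;
2. a theorem of Schmidt, or of Eskin, Margulis and Mozes, showing that these moments are finite;
3. the Brascamp–Lieb–Luttinger rearrangement inequality;
4. a decomposition of $E_M^\ell\setminus E_{M'}^\ell$ into product sets, with an estimate for each pair of them;
5. dyadic chaining.

The restriction $2\ell\le n-1$ is needed there for the variance to be finite [KS, Remark 1.6].

### What is new

We never take the variance of a tuple count with $\ell\ge2$, and items 1–4 disappear. The first bound in (1) follows from the case $\ell=1$ by taking powers. For the second, it suffices to bound the number of dependent tuples from above. That number is nonnegative, increases with $M$, and is of lower order, so first moments at the scales $M=2^T$ control it.

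One elementary count of linear relations gives these first moments. It also gives the variance bound needed for $\ell=1$, so we do not assume Schmidt's theorem either. Sections 2 and 3 prove the theorem for $\ell\le n-1$, which includes the whole range of [KS]. Section 4 treats $\ell=n$. The resulting range is the largest possible, since $I_\ell=0$ for $\ell>n$.

The ingredients have classical sources. Lemma 1 is a simple case of the computation behind Rogers's formula [R]. An estimate of the type in Lemma 2, with much finer constants and a more delicate proof, is due to Schmidt [S58, Theorem 3]; see also [Kl, §2]. The chaining in Section 3 is the Rademacher–Menshov argument, as used in [S60]. We prove everything that we need from these.

### The mean value formula

For $1\le k\le n-1$ and every Borel set $F\subset(\mathbb R^n)^k$,
$$\mathbb E\,\#\{(v_1,\dots,v_k)\in\Lambda^k\cap F:\ v_1,\dots,v_k\text{ linearly independent}\}=m(F). \tag{3}$$
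This formula is due to Siegel [Si] and Rogers [R]. In particular, $\mathbb E I_k(E)=m(E)^k$. For completeness, the appendix proves it.

## 2. Counting linear relations

In this section $E$ is a Borel set of finite measure.

**Lemma 1.** *Let $1\le k\le n-1$, let $q$ be a positive integer, and let $a\in\mathbb Z^k$ satisfy $\gcd(q,a_1,\dots,a_k)=1$. Let $Z_{q,a}$ be the number of independent tuples $(v_1,\dots,v_k)\in(\Lambda\cap E)^k$ with $\sum a_iv_i\in q\Lambda$. Then*
$$\mathbb E Z_{q,a}=q^{-n}m(E)^k.$$

*Proof.* The homomorphism $\mathbb Z^k\to\mathbb Z/q\mathbb Z$ given on column vectors by $c\mapsto\sum a_ic_i$ is onto. Its kernel is therefore $A\mathbb Z^k$ for an integer matrix $A$ with $|\det A|=q$.

Regard a tuple $v\in\Lambda^k$ as the matrix with rows $v_i$, so that $v=zg$ for an integer $k\times n$ matrix $z$. The condition $\sum a_iv_i\in q\Lambda$ says that every column of $z$ lies in $A\mathbb Z^k$. Equivalently, $v=Ay$ for some $y\in\Lambda^k$. Hence $Z_{q,a}$ counts the independent tuples $y\in\Lambda^k$ in the set $A^{-1}(E^k)$. Since $A$ acts on each of the $n$ columns, this set has measure $q^{-n}m(E)^k$. Apply (3). ∎

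Let $C_k(E)$ be the number of ordered $(k+1)$-tuples of nonzero points of $\Lambda\cap E$ whose span has dimension exactly $k$.

**Lemma 2.** *If $1\le k\le n-2$, then $\mathbb E C_k(E)\ll m(E)^k$.*

*Proof.* A tuple counted by $C_k(E)$ satisfies a linear relation with coprime integer coefficients, unique up to sign. Call the largest absolute value $q$ of these coefficients the *height* of the tuple. Choose an entry $w$ with coefficient $\pm q$, and list the other entries in order as $v_1,\dots,v_k$. Then
$$qw=a_1v_1+\dots+a_kv_k,\qquad |a_i|\le q,\qquad \gcd(q,a_1,\dots,a_k)=1. \tag{4}$$
The $v_i$ span the same space as the whole tuple, so they are independent. Thus $v=(v_1,\dots,v_k)$ is counted by $Z_{q,a}$.

Given $q$, the tuple is determined by $a$, $v$ and the position of $w$. There are at most $(3q)^k$ choices of $a$, and there are $k+1$ positions. By Lemma 1, for every $k\le n-1$,
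$$\mathbb E\,\#\{\text{tuples of height }q\}\le (k+1)\,3^k\,q^{k-n}\,m(E)^k. \tag{5}$$
The sum over $q$ converges when $k\le n-2$. ∎

A pair of nonzero vectors has rank two or one, so $N(E)^2=I_2(E)+C_1(E)$. By (3), $\mathbb E N(E)=m(E)$ and $\mathbb E I_2(E)=m(E)^2$. Therefore
$$\mathbb E\big(N(E)-m(E)\big)^2=\mathbb E C_1(E)\ll m(E). \tag{6}$$

## 3. Proof of the theorem for $\ell\le n-1$

Replacing $\psi(t)$ by $\min(\psi(t),t^2)$ preserves the hypotheses and strengthens the conclusion. So we may assume that $\varepsilon$ is bounded on $[2,\infty)$. By (3), almost surely $N(E_0)=0$ and every $N(E_M)$ is finite.

We use the following observation.

> $(*)$ Let $Y_T\ge0$ be random variables with bounded means, and let $w_T>0$ be numbers with $\sum_T1/w_T<\infty$. Then almost surely $Y_T\ll w_T$.

Indeed, $\sum_TY_T/w_T$ has finite mean and so is almost surely finite.

Below, $T\ge2$ is an integer. Given $M\ge2$, we always choose $T$ with $2^{T-1}\le M<2^T$.

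**Step 1: single points.** Put $\Delta(x)=N(E_x)-x$ and
$$S_T=\sum_{i=0}^{T}\ \sum_{j=1}^{2^{T-i}}\Big(\Delta(j2^i)-\Delta\big((j-1)2^i\big)\Big)^2 .$$
By (6) applied to $E_{j2^i}\setminus E_{(j-1)2^i}$, each summand has mean $O(2^i)$. Hence $\mathbb E S_T\ll T2^T$. The numbers $w_T=\psi((T-1)\log2)$ satisfy $\sum 1/w_T<\infty$ by the integral test. So $(*)$ gives $S_T\ll T2^Tw_T$ almost surely.

For an integer $1\le r\le2^T$, the binary expansion of $r$ splits $(0,r]$ into at most $T$ of the intervals $((j-1)2^i,j2^i]$. By Cauchy–Schwarz, $\Delta(r)^2\le TS_T$. For real $M$, monotonicity of $N(E_M)$ gives
$$\Delta(\lfloor M\rfloor)-1\le\Delta(M)\le\Delta(\lceil M\rceil)+1 .$$
Since $w_2\le w_T\le\psi(\log M)$, we obtain almost surely
$$|N(E_M)-M|\le 1+\sqrt{TS_T}\ll T\,2^{T/2}w_T^{1/2}\ll M\varepsilon(M).$$
In particular $N(E_M)\ll M$. As $x\mapsto x^\ell$ is Lipschitz on bounded intervals, the first bound in (1) follows.

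**Step 2: dependent tuples.** Let $1\le k\le n-2$. By Lemma 2, we may apply $(*)$ to $Y_T=2^{-kT}C_k(E_{2^T})$ with $w_T=T^3$. Thus, almost surely,
$$C_k(E_M)\le C_k(E_{2^T})\ll 2^{kT}T^3\ll M^k(\log M)^3. \tag{7}$$
In a dependent $\ell$-tuple of nonzero vectors, the shortest dependent initial segment has length $k+1$ and rank $k$ for some $1\le k\le\ell-1$. Consequently
$$0\le N(E_M)^\ell-I_\ell(E_M)\le\sum_{k=1}^{\ell-1}C_k(E_M)\,N(E_M)^{\ell-1-k}\ll M^{\ell-1}(\log M)^3 .$$
This is (2). Since $\psi(\log M)\ge\psi(\log 2)>0$, we have $M^{-1}(\log M)^3\ll\varepsilon(M)$. The second bound in (1) now follows from the first. ∎

This completes the proof of the Kim–Skenderi theorem.

## 4. The case $\ell=n$

Section 3 applies unchanged once we prove (7) for $k=n-1$. In this case the sum of (5) over $q$ diverges logarithmically. We show that very large heights do not occur.

Let $k=n-1$, $E=E_{2^T}$ and $Q=2^{2nT}$. Let $C'_T$ be the number of tuples counted by $C_k(E)$ that have height at most $Q$. By (5),
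$$\mathbb E C'_T\ll2^{kT}\sum_{q\le Q}\frac1q\ll T2^{kT}.$$
So $(*)$ with $w_T=T^2$ gives $C'_T\ll 2^{kT}T^3$ almost surely.

The count $Z_{q,a}$ depends only on $a$ modulo $q$. Let $W_q=\sum_bZ_{q,b}$, where $b$ runs over the classes in $(\mathbb Z/q\mathbb Z)^k$ with $\gcd(q,b_1,\dots,b_k)=1$. Lemma 1 gives
$$\mathbb E W_q\le q^{k-n}\,2^{kT}=2^{kT}/q .$$

Suppose that some tuple has height $q$, and take $a$ and $v$ as in (4). Then $v$ is counted by $Z_{q,ta}$ for every unit $t$ modulo $q$. The classes $ta$ are distinct because $\gcd(q,a_1,\dots,a_k)=1$. Hence $W_q\ge\varphi(q)$, where $\varphi$ is Euler's function. By Markov's inequality and the elementary bound $\varphi(q)\gg q^{1/2}$,
$$\mathbb P\big(C_k(E_{2^T})\ne C'_T\big)\le\sum_{q>Q}\frac{2^{kT}}{q\,\varphi(q)}\ll2^{kT}Q^{-1/2}=2^{-T}.$$

By Borel–Cantelli, almost surely $C_k(E_{2^T})=C'_T$ for all large $T$. The finitely many remaining counts are finite and can be absorbed into the constant. This proves (7) for $k=n-1$, and with it the theorem. ∎

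**Remark.** The variant with different sets in different coordinates, mentioned in [KS, Remark 1.5], follows in the same way for all $\ell\le n$. Let $(E_{j,M})_{M\ge0}$, $1\le j\le \ell$, be increasing families with $m(E_{j,M})=c_jM$, and allow constants to depend on the $c_j>0$. Run Step 1 for each $N(E_{j,M})-c_jM$ and multiply the resulting asymptotics. Every dependent tuple has its entries in $U_M=\bigcup_jE_{j,M}$. The proof of (2) applies to $U_M$, because it uses only that the sets increase and that their measures and point counts are $O(M)$.

## Appendix: proof of the mean value formula

This is the standard argument by invariance and large balls. It goes back to Siegel [Si] and is outlined in [Kl, §2]. We use two textbook facts about $G=\mathrm{SL}_n(\mathbb R)$.

**(a)** (See [BM, Chapter V].) Write $g=ud\kappa$, with $u$ lower unitriangular, $d=\mathrm{diag}(d_1,\dots,d_n)$ positive, and $\kappa\in\mathrm{SO}(n)$. Put
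$$b_i=\frac{d_i}{d_{i+1}},\qquad \rho=\prod_{i<j}\frac{d_i}{d_j}=\prod_{i=1}^{n-1}b_i^{\,i(n-i)}.$$
Haar measure is a constant multiple of $\rho\,du\,d\kappa\prod_i db_i/b_i$. The Siegel set $\mathfrak S$, defined by $|u_{ij}|\le1$ and $b_i\le2$, contains a fundamental domain for $\mathrm{SL}_n(\mathbb Z)$.

**(b)** (See [F, §2.6].) A $G$-invariant Radon measure on a homogeneous space of $G$ is unique up to a scalar.

Let $B_R$ be the centred ball of radius $R\ge1$, and let $g\in\mathfrak S$. If $z\in\mathbb Z^n$ and $zg\in B_R$, then $d_j\,|z_j+\sum_{i>j}z_iu_{ij}|\le R$ for every $j$. Choosing $z_n,\dots,z_1$ in turn, and putting $P=\{i:d_i<1\}$, we get
$$N(B_R)\le\prod_{j=1}^n\Big(1+\frac{2R}{d_j}\Big)\le(3R)^n\prod_{i\in P}d_i^{-1}.$$
Since $d_1\cdots d_n=1$, and $d_i\ll d_j$ for $i<j$,
$$\prod_{i\in P}d_i^{-n}=\prod_{i\in P,\ j\notin P}\frac{d_j}{d_i}\le\prod_{i<j}\max\Big(\frac{d_i}{d_j},\frac{d_j}{d_i}\Big)\ll\rho^{-1}.$$
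Hence, with a constant depending only on $n$,
$$\frac{I_k(B_R)}{m(B_R)^k}\ll\rho^{-k/n}\qquad(R\ge1). \tag{8}$$
For $k<n$, the right side is integrable over $\mathfrak S$ by (a), since every $b_i$ has a positive exponent in $\rho^{1-k/n}$.

Let $\Omega\subset(\mathbb R^n)^k$ be the open set of independent tuples. Its complement is Lebesgue null, and $G$ acts transitively on it because $k<n$. As a function of $F$, the left side of (3) is a $G$-invariant measure on $\Omega$. It is finite on bounded sets by (8). By (b), it equals $c\,m$ for some constant $c$.

For each fixed $\Lambda$, the number $I_k(B_R)$ counts the points of the covolume-one lattice $\Lambda^k$ in the dilate $R\,(\Omega\cap B_1^k)$. The set $\Omega\cap B_1^k$ is bounded and has null boundary, so $I_k(B_R)/m(B_R)^k\to1$ as $R\to\infty$. This ratio has mean $c$ for every $R$. Dominated convergence, justified by (8), gives $c=1$. ∎
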